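\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Db}{\bar D}
\newcommand{\Ber}{\mathop{\rm Ber}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Permutability of Backlund Transformations for\\[2mm]
$N=2$ Supersymmetric Affine Toda Models}

\vspace{1cm}
{\large\bf ABSTRACT}
\end{center}

\noindent
A Backlund transformation is constructed for the $N=2$ super Toda lattice and its reductions $sl(n|n)^{(1)}$, of which $n=2$ is super sine-Gordon. We prove that any number $M$ of transformations of an arbitrary solution permute, and give the superposition formula as a single Berezinian. In the affine models a generic transformation carries two independent spectral parameters and splits into halves that permute separately. Thus $M$ transformations yield $\binom{2M}{M}$ solutions algebraically, instead of $2^M$. Multi-soliton solutions are given for every $n$.

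\section*{1\hspace{0.5cm}Introduction}

A Backlund transformation replaces a second order field equation by first order ones, which still have to be integrated. A permutability theorem confines this integration to the first step, since all later steps become algebraic. In supersymmetric models the transformation involves auxiliary fermions, and the resulting formulae grow quickly with the number of steps and of fields.

The $N=2$ super sine-Gordon model \cite{KU,IK} has a one-parameter Backlund transformation \cite{GYZdef}. Gomes, Ymai and Zimerman \cite{GYZ} assumed that two such transformations commute, and determined the coefficients of an ansatz for their superposition, which is quartic in the fermions. The fusion of two transformations was later studied in \cite{fuse}. Iterated Darboux transformations are known for $N=1$ sine-Gordon \cite{SHS}. For the $N=2$, $a=-2$ KdV equation, Mao and Liu \cite{ML} obtained a two-step formula from an even and an odd eigenfunction with a common eigenvalue.

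The sine-Gordon model is the case $n=2$ of the $N=2$ affine Toda models \cite{EH}, which are periodic reductions of the super Toda lattice \cite{Ik,LS2}. Solutions of this lattice in terms of super tau functions and superdeterminants were found in \cite{Ik,LS1}. We know of no superposition formula for its Backlund transformations.

Here the result of \cite{GYZ} is extended in three directions. The model may be the infinite lattice or any of the affine reductions. The number of steps is arbitrary, and permutability is proved. Finally, the transformation acquires a second spectral parameter, and the two parameters can be permuted independently. The last two extensions go beyond \cite{GYZ} already for sine-Gordon.

The method is that of Darboux and Crum \cite{MS}, used with superdeterminants in \cite{LM}. An $N=2$ superfield Lax pair for the affine Liouville model appears in \cite{IT}. The two-step formula below comes from refactorizing difference operators, as does the non-commutative Hirota--Miwa system \cite{Ni}.

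Section 2 introduces the models and the transformation. Section 3 contains the permutability theorems. Section 4 specializes them to sine-Gordon, and Section 5 gives the solitons. The proofs are in appendices A--D.

\section*{2\hspace{0.5cm}$N=2$ super Toda - Backlund Transformation}

We use the superderivatives
\[
D_\pm=\frac{\partial}{\partial\theta^\pm}+\frac12\theta^\mp\partial_z,\qquad
\Db_\pm=\frac{\partial}{\partial\bar\theta^\pm}+\frac12\bar\theta^\mp\partial_{\bar z},
\]
whose only non-zero anticommutators are $\{D_+,D_-\}=\partial_z$ and $\{\Db_+,\Db_-\}=\partial_{\bar z}$. The real variables $z,\bar z$ run over a rectangle, possibly the whole plane. Superfields are smooth, with coefficients in a finitely generated complex Grassmann algebra. The \emph{body} of a superfield is its part free of odd generators. An even superfield is invertible when its body has no zeros.

For an integer $j$, the symbols $D_j,\Db_j,\theta_j,\bar\theta_j$ stand for the $+$ objects if $j$ is even and for the $-$ objects if $j$ is odd. The $N=2$ super Toda lattice is the system for even superfields $\chi_j$, $j\in\mathbb Z$,
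\begin{equation}\label{toda}
D_{j+1}\chi_j=\Db_{j+1}\chi_j=0,\qquad
\Db_jD_j\chi_j=y_j,\qquad y_j=e^{\chi_{j+1}-\chi_{j-1}}.
\end{equation}
In terms of the $y_j$ it reads
\begin{equation}\label{today}
D_jy_j=\Db_jy_j=0,\qquad \Db_jD_j\log y_{j+1}=y_{j+2}-y_j .
\end{equation}
Every solution of (\ref{today}) comes from one of (\ref{toda}). Indeed the components of $\chi_0$ and $\chi_1$ follow from (\ref{toda}) by quadratures, and $\chi_{j+2}=\chi_j+\log y_{j+1}$ gives the rest. We identify solutions that differ by $(-1)^j\times$constant or by multiples of $2\pi i$.

A solution is called \emph{periodic} if $y_{j+2n}=y_j$ and the two couplings $y_0y_2\cdots y_{2n-2}$ and $y_1y_3\cdots y_{2n-1}$ are constant. This is the $sl(n|n)^{(1)}$ model, $n\ge2$. For $n=2$ put
\begin{equation}\label{sgy}
y_0=-\frac g2e^{i\phi^-},\quad y_1=\frac g2e^{i\phi^+},\quad
y_2=-\frac g2e^{-i\phi^-},\quad y_3=\frac g2e^{-i\phi^+}.
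\end{equation}
Then (\ref{today}) is the sine-Gordon system $\Db_\pm D_\pm\phi^\pm=g\sin\phi^\mp$.

Let $\tilde\chi_j$ be a second sequence with the same chiralities, and write
\[
P_j=e^{\tilde\chi_j-\chi_j},\qquad Q_j=e^{\chi_{j+2}-\tilde\chi_j},
\]
so that $y_j=P_{j-1}Q_{j-1}$ and $\tilde y_j=P_{j+1}Q_{j-1}$. The Backlund transformation is the following system, with auxiliary fermionic superfields $\beta_j$:
\begin{equation}\label{BT}
\begin{aligned}
D_j\log Q_j&=-P_{j+1}\beta_{j+1}, &\qquad \Db_j\log P_j&=-Q_{j-1}\beta_j,\\
D_j\beta_j&=P_{j+1}-P_{j-1}, & \Db_j\beta_{j+1}&=Q_{j-1}-Q_{j+1},\\
D_j\beta_{j+1}&=0, & \Db_j\beta_j&=0 .
\end{aligned}
\end{equation}
The second and third equations give
\[
\Db_jD_j(\tilde\chi_j-\chi_j)=Q_{j-1}(P_{j+1}-P_{j-1})=\tilde y_j-y_j ,
\]
so $\tilde\chi$ solves (\ref{toda}) whenever $\chi$ does. The spectral parameters will appear as integration constants.

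To a transformation we attach the difference operator
\begin{equation}\label{R}
(R\psi)_j=\psi_{j+2}-\alpha_j\psi_{j+1}-a_j\psi_j,\qquad
a_j=P_{j-1}P_j,\quad \alpha_j=P_j\beta_j .
\end{equation}
Note that $\tilde y_j=y_ja_{j+1}/a_j$. The linear problem of (\ref{toda}) is
\begin{equation}\label{L}
\begin{aligned}
D_j\psi_j&=(D_j\chi_j)\psi_j+\psi_{j+1},&\qquad D_j\psi_{j+1}&=(D_j\chi_j)\psi_{j+1},\\
\Db_j\psi_j&=0,& \Db_j\psi_{j+1}&=-y_j\psi_j .
\end{aligned}
\end{equation}
Its solutions will be called wave functions. We denote one by $u$ if its $j$-th entry has the parity of $j$, and by $v$ if it has the opposite parity.

Given $M$ wave functions of each type, let $W_j$ be the $2M\times2M$ matrix whose columns are their values at the sites $j,\dots,j+2M-1$. With the even sites and the $u$'s listed first, it is an even supermatrix. We set
\begin{equation}\label{sigma}
\sigma_j=(\Ber W_j)^{(-1)^{j+1}},\qquad
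\Ber\begin{pmatrix}A&B\\ C&E\end{pmatrix}=\frac{\det(A-BE^{-1}C)}{\det E}.
\end{equation}
In $\sigma_j$ the sites $j+1,j+3,\dots$ thus form the numerator block.

\stmt{Theorem 1} {\it Let $\chi$ solve (\ref{toda}), and let $(u,v)$ be a pair of wave functions with all $W_j$ invertible. Define $a_j,\alpha_j$ by $Ru=Rv=0$. Then $P_j=\sigma_{j+1}$ and $\beta_j=\alpha_j/P_j$ solve (\ref{BT}), and $a_j=P_{j-1}P_j$. Every solution of (\ref{BT}) arises in this way. The operator $R$ maps wave functions of $\chi$ to wave functions of $\tilde\chi$.}

\medskip\noindent The proof is in appendix A.

\section*{3\hspace{0.5cm}The Permutability condition}

Let $\chi^{(1)},\dots,\chi^{(M)}$ be Backlund transforms of one solution $\chi$, with coefficients $a^{(k)},\alpha^{(k)}$ and pairs $(u^k,v^k)$. For fixed $j$, let $A^{(k)}_m$ and $B^{(k)}_m$ be the solutions of
\begin{equation}\label{rec}
X_{m+2}=a^{(k)}_{j+m}X_m+\alpha^{(k)}_{j+m}X_{m+1}
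\end{equation}
with $(A_0,A_1)=(1,0)$ and $(B_0,B_1)=(0,1)$. For $I\subset\{1,\dots,M\}$ form the even supermatrix
\[
V^I_j=\begin{pmatrix}B^{(k)}_{2r+1}&A^{(k)}_{2r+1}\\[1mm] B^{(k)}_{2r}&A^{(k)}_{2r}\end{pmatrix},
\]
where $r=0,\dots,|I|-1$ labels the rows and $k\in I$ the columns of each block. Its entries are polynomials in the one-step coefficients and contain no derivatives. Let $W^I_j$ be the matrix built from $u^k,v^k$, $k\in I$.

\stmt{Theorem 2} {\it Suppose that all $V^I_j$ are invertible. Then
\begin{equation}\label{main}
\boxed{\ \chi^I_j=\chi_j+\sum_{k\in I}\big(\chi^{(k)}_j-\chi_j\big)+\log\Ber V^I_{j+1}
=\chi_j+(-1)^j\log\Ber W^I_{j+1}\ }
\end{equation}
solves (\ref{toda}), and $\chi^{I\cup\{k\}}$ is a Backlund transform of $\chi^I$ for every $k\notin I$. The product of the operators (\ref{R}) along a path from $\chi$ to $\chi^I$ does not depend on the order of the steps.}

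\medskip
For two steps write $\delta a_j=a^{(2)}_j-a^{(1)}_j$ and $\delta\alpha_j=\alpha^{(2)}_j-\alpha^{(1)}_j$. The hypothesis says that the $\delta a_j$ are invertible, and (\ref{main}) becomes
\begin{equation}\label{two}
y^{(12)}_j=\frac{y^{(1)}_jy^{(2)}_j}{y_j}\,\frac{S_{j+2}}{S_j},\qquad
S_j=\frac{\delta a_{j+1}}{\delta a_j}
+\frac{\delta\alpha_{j+1}\big(a^{(2)}_j\alpha^{(1)}_j-a^{(1)}_j\alpha^{(2)}_j\big)}{(\delta a_j)^2}.
\end{equation}
The step from $\chi^{(1)}$ to $\chi^{(12)}$ has the coefficients
\begin{equation}\label{edge}
a'_j=a^{(2)}_jS_jS_{j+1},\qquad
\alpha'_j=\frac{a^{(2)}_{j+1}\delta\alpha_{j+2}
+S_jS_{j+1}\big(a^{(2)}_j\alpha^{(1)}_j-a^{(1)}_j\alpha^{(2)}_j\big)}{\delta a_{j+1}} .
\end{equation}
The fourth solution is also unique in the following sense. If $\chi'$ is a transform of both $\chi^{(1)}$ and $\chi^{(2)}$, and $y'_j-y_{j+2}$ is invertible for some $j$, then $\chi'=\chi^{(12)}$. These statements are derived in appendix B.

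\section*{3.1\hspace{0.5cm}Affine Models: Splitting of the Transformation}

Let $\chi$ be periodic, and call a transformation periodic if $a_j$ and $\alpha_j$ have period $2n$. Its pair then obeys $(u,v)_{j+2n}=(u,v)_jK$, with $K$ a constant $2\times2$ supermatrix. If the bodies of the diagonal entries of $K$ differ, $K$ can be diagonalized:
\begin{equation}\label{floq}
u_{j+2n}=\mu\,u_j,\qquad v_{j+2n}=\nu\,v_j .
\end{equation}
We call $\mu$ and $\nu$ the multipliers.

Conversely, for any invertible even constants $\mu,\nu$, eqns.\ (\ref{L}) and (\ref{floq}) form a finite compatible system. The values of $u$ and $v$ at $2n$ consecutive sites can be chosen freely at one point. Up to normalization, this leaves $2n-2$ even and $2n$ odd integration constants.

The new solution is periodic, and since
\begin{equation}\label{twist}
\prod_{s=0}^{n-1}\frac{a_{j+2s+1}}{a_{j+2s}}=\frac{\sigma_{j+2n}}{\sigma_j}=(\nu/\mu)^{(-1)^j}\equiv t_j ,
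\end{equation}
its two couplings are multiplied by $\nu/\mu$ and $\mu/\nu$. The rotation $\theta^\pm\to s^{\pm1}\theta^\pm$, $y_j\to s^{(-1)^j}y_j$ is a symmetry of (\ref{today}), and for $s^n=\mu/\nu$ it restores the original couplings. We therefore have a \emph{two-parameter} transformation of each model into itself. In what follows this final rotation is left understood.

Let $w$ be that one of $u,v$ which is even at site $j$, and put $b_j=w_{j+2}/w_j$ and $c_j=w_{j+1}/w_j$. The $(b_j,c_j)$ with $j$ even depend on $u$ alone, and those with $j$ odd on $v$ alone. These are the two \emph{halves} of the transformation. When $\mu-\nu$ is invertible, they are recovered from $a,\alpha$ without integration:
\begin{equation}\label{half}
c_j=\frac1{1-t_j}\sum_{r=0}^{n-1}\alpha_{j+2r+1}\prod_{s=r+1}^{n-1}\frac{a_{j+2s+1}}{a_{j+2s}},\qquad
b_j=a_j+\alpha_jc_j .
\end{equation}
In the other direction,
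\begin{equation}\label{glue}
a_j=b_j+c_jc_{j+1}+\frac{b_j}{b_{j-1}}c_{j-1}c_j,\qquad
\alpha_j=c_{j+1}-\frac{a_j}{b_{j-1}}c_{j-1}.
\end{equation}
Taking the even half of one transformation and the odd half of another, we obtain from (\ref{glue}) a third transformation.

For $I,J\subset\{1,\dots,M\}$ with $|I|=|J|$, let $W^{IJ}_j$ be built from $u^i$, $i\in I$, and $v^l$, $l\in J$. Put
\begin{equation}\label{IJ}
\chi^{IJ}_j=\chi_j+(-1)^j\log\Ber W^{IJ}_{j+1}.
\end{equation}

\stmt{Theorem 3} {\it Consider $M$ periodic transformations of $\chi$ whose $2M$ multipliers $\mu_k,\nu_k$ have distinct bodies. All $W^{IJ}_j$ are invertible on a dense open set, and on any rectangle in this set the following holds.

(i) The $\binom{2M}{M}$ sequences $\chi^{IJ}$ are periodic solutions. For $i\notin I$ and $l\notin J$, the solution $\chi^{I\cup\{i\},J\cup\{l\}}$ is a Backlund transform of $\chi^{IJ}$ with multipliers $(\mu_i,\nu_l)$.

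(ii) Each $y^{IJ}_j$ is a rational function of $y_j$ and the one-step coefficients $a^{(k)},\alpha^{(k)}$.

(iii) The $M$-step operator has exactly $(M!)^2$ factorizations into periodic Backlund operators, one for each ordering of the $\mu$'s and of the $\nu$'s.}

\medskip
For $M=2$ there are four intermediate solutions instead of two, and the Bianchi quadrilateral becomes an octahedron. The proof is in appendix C. We also show there that the construction is exhaustive. Every periodic Darboux operator of order $2M$, as defined in appendix A, is such a product on a dense open set, provided the body of its monodromy has distinct eigenvalues.

\section*{4\hspace{0.5cm}$N=2$ super sine-Gordon}

Put $\Sigma^\pm=\frac12(\phi_0^\pm+\phi_1^\pm)$ and $\Delta^\pm=\frac12(\phi_0^\pm-\phi_1^\pm)$. The transformation $\phi_0\to\phi_1$ of \cite{GYZdef,GYZ} has the parameter $\gamma=g\lambda/\kappa$ and reads
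\begin{equation}\label{old}
\begin{aligned}
D_+\Delta^+&=-\tfrac4\kappa\cF\cos\Sigma^-,&\quad \Db_+\cF&=-\tfrac{g\kappa}4\sin\Delta^-,&\quad D_+\cF&=0,\\
\Db_+\Sigma^+&=\tfrac\kappa2\cG\cos\Delta^-,& D_+\cG&=-\tfrac{2g}\kappa\sin\Sigma^-,& \Db_+\cG&=0,\\
D_-\Delta^-&=\tfrac\lambda2\cG\cos\Sigma^+,& \Db_-\cG&=\tfrac{2g}\lambda\sin\Delta^+,& D_-\cG&=0,\\
\Db_-\Sigma^-&=-\tfrac4\lambda\cF\cos\Delta^+,& D_-\cF&=\tfrac{g\lambda}4\sin\Sigma^+,& \Db_-\cF&=0 .
\end{aligned}
\end{equation}
Let $y_j$ and $\tilde y_j$ be given by (\ref{sgy}) with $\phi=\phi_0$ and $\phi=-\phi_1$ respectively. In appendix D we show that (\ref{old}) is exactly the case of scalar monodromy, $K=\gamma^2/4$. With $\hat\gamma=\gamma(1+\frac2g\cF\cG)$, its coefficients are
\begin{equation}\label{dict}
a_0=-\tfrac{\hat\gamma}2e^{i(\Sigma^++\Sigma^-)},\quad
a_1=-\tfrac{\hat\gamma}2e^{i(\Sigma^+-\Sigma^-)},\quad
\alpha_0=-\tfrac{i\lambda}2\cG e^{i\Sigma^+},\quad
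\alpha_1=\tfrac{4i}\kappa\cF e^{-i\Sigma^-}.
\end{equation}
The shift $j\to j+2$ reverses the signs of $\Sigma^\pm,\cF,\cG$.

A periodic operator $R$ preserves multipliers. Hence Theorem 2 proves the permutability assumed in \cite{GYZ}, and (\ref{main}) with (\ref{dict}) extends it to any number of steps.

For two steps, ending at $\phi_3$, let $X=\frac14(\phi_1^+-\phi_2^+)$, $Y=\frac14(\phi_1^--\phi_2^-)$ and $H(t)=\hat\gamma_1e^{it}-\hat\gamma_2e^{-it}$. Substituting (\ref{dict}) in (\ref{two}) gives
\[
e^{i(\phi_3^\pm-\phi_0^\pm)}=\frac{Z_\pm(X,Y)}{Z_\pm(-X,-Y)},
\]
where
\begin{align*}
Z_+&=H(X+Y)H(X-Y)\left[1+\frac{4\big(\lambda_2\cG_2e^{-iX}-\lambda_1\cG_1e^{iX}\big)
\big(\frac{\hat\gamma_2}{\kappa_1}\cF_1e^{iX}-\frac{\hat\gamma_1}{\kappa_2}\cF_2e^{-iX}\big)}{H(X+Y)H(Y-X)}\right],\\
Z_-&=H(X+Y)H(Y-X)\left[1+\frac{4\big(\frac{\cF_1}{\kappa_1}e^{iY}-\frac{\cF_2}{\kappa_2}e^{-iY}\big)
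\big(\hat\gamma_2\lambda_1\cG_1e^{iY}-\hat\gamma_1\lambda_2\cG_2e^{-iY}\big)}{H(-X-Y)H(Y-X)}\right].
\end{align*}
The arctangent, bilinear and quartic terms of \cite{GYZ} are the expansion of this expression in the fermions.

The general transformation has $\mu=\gamma^2/4$ and $\nu=\gamma'^2/4$. It has four odd integration constants, whereas (\ref{old}) has two. To see the meaning of $\gamma'$, pass to bodies and write $b_0=-\frac\gamma2e^{i\Sigma}$, $b_1=-\frac{\gamma'}2e^{i\Sigma'}$. By (\ref{body}) below,
\begin{equation}\label{bos}
\partial_z(\Sigma-\omega)=\gamma\sin\Sigma,\qquad
\partial_{\bar z}\Sigma=\frac{g^2}\gamma\sin(\omega-\Sigma),\qquad \omega=\phi^++\phi^-,
\end{equation}
and $\Sigma'$ obeys the same equations with $\gamma'$ and $\omega=\phi^+-\phi^-$. So the two bosonic sine-Gordon fields $\phi^+\pm\phi^-$ undergo classical Backlund transformations with independent parameters. In (\ref{old}) these parameters are forced to be equal.

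For real data there are no singularities, as we show in appendix D.

\stmt{Corollary} {\it Let $g$ be real, and let $\phi^\pm$ be a solution on the whole plane with real bodies. Let $\gamma_1,\dots,\gamma_M$ be distinct positive numbers, and likewise $\gamma'_1,\dots,\gamma'_M$. Choose all $\Sigma_k,\Sigma'_k$ real at one point. Then all the solutions (\ref{IJ}) are smooth on the whole plane, and their fields $\phi^\pm$ have real bodies.}

\section*{5\hspace{0.5cm}$M$-Soliton Solutions}

Take the vacuum $y_j=m_j$, with constants $m_{j+2}=m_j$, and
\[
\chi_j=m_j\theta_j\bar\theta_j+\tfrac j2\log m_{j+1}.
\]
For sine-Gordon, $m_1=-m_0=g/2$. For an invertible even constant $k$ define
\begin{align*}
E_j&=k\big(z+\tfrac12\theta_j\theta_{j+1}\big)
+\frac{m_0m_1}k\big(\bar z+\tfrac12\bar\theta_{j+1}\bar\theta_j\big)+m_{j+1}\theta_{j+1}\bar\theta_{j+1},\\
\zeta_j&=\theta_j-\frac{m_{j+1}}k\bar\theta_{j+1}.
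\end{align*}
These satisfy $E_{j+1}-E_j=k\zeta_{j+1}\zeta_j$ and
\[
\begin{array}{llll}
D_jE_j=k\zeta_{j+1}+m_j\bar\theta_j,& D_{j+1}E_j=m_{j+1}\bar\theta_{j+1},& \Db_jE_j=0,& \Db_{j+1}E_j=-m_{j+1}\zeta_{j+1},\\[1mm]
D_j\zeta_j=1,& D_{j+1}\zeta_j=0,& \Db_j\zeta_j=0,& \Db_{j+1}\zeta_j=-m_{j+1}/k .
\end{array}
\]
It follows that, for constants $e_j$ with $e_{j+2}=ke_j$,
\begin{equation}\label{plane}
\psi_j=e^{E_j}\,(e_j+\zeta_je_{j+1})
\end{equation}
solves (\ref{L}).

Let $u^i$ be a sum of $n$ waves (\ref{plane}), one for each root of $k^n=\mu_i$, with $e_0$ even and $e_1$ odd. Let $v^i$ be a similar sum over the roots of $k^n=\nu_i$, with $e_0$ odd and $e_1$ even. By the Vandermonde determinant, these sums realize all initial values, so they are all the wave functions obeying (\ref{floq}). Building $W_j$ from $u^1,\dots,u^M,v^1,\dots,v^M$, we find
\begin{equation}\label{sol}
y_j=m_j\left(\frac{\Ber W_{j+2}}{\Ber W_j}\right)^{(-1)^{j+1}} .
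\end{equation}
This solves the $sl(n|n)^{(1)}$ model to all orders in the $2nM$ Grassmann constants, wherever the $W_j$ are invertible. The body of $\Ber W_j$ is a ratio of two Casorati determinants. Each is a multi-soliton tau function of the bosonic periodic Toda lattice, and the two have independent spectral parameters.

\section*{Appendix A}

\emph{Compatibility.} Applying a second derivative to (\ref{L}) and substituting (\ref{L}) again, one finds $D_j^2\psi=\Db_j^2\psi=0$ and
\begin{gather*}
\{D_j,\Db_j\}\psi_i=(\Db_jD_j\chi_j-y_j)\psi_i\quad(i=j,j+1),\qquad \{D_j,\Db_{j+1}\}\psi_{j+1}=0,\\
\{D_j,\Db_{j+1}\}\psi_j=\big[y_{j-1}D_j(\chi_j-\chi_{j-2})-D_jy_{j-1}\big]\psi_{j-1}.
\end{gather*}
All of these vanish by (\ref{toda}).

For an arbitrary sequence $\psi$ and each of the four derivatives, let $\nabla\psi$ be the difference of the two sides of (\ref{L}), multiplied on the left by an auxiliary odd constant $\epsilon$. The $\nabla$ are even operators and obey the Leibniz rule. Define the connection along $\partial_z,\partial_{\bar z}$ by their commutators. The identities above and the Jacobi identity then say that the connection is flat.

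Let $T$ be the shift $j\to j+1$. By a \emph{Darboux operator} of order $2M$ we mean an operator $R=T^{2M}+\sum_{m<2M}h_{j,m}T^m$, with $h_{j,m}$ of parity $m$ and $h_{j,0}$ invertible, such that $\tilde\nabla R=R\nabla$ for two solutions $\chi,\tilde\chi$.

The kernel of such an operator is free of rank $M|M$ over the superfields, because $2M$ consecutive values determine the rest. It is preserved by the flat connection $\nabla$. By the Frobenius theorem it has a basis of wave functions $u^1,\dots,u^M,v^1,\dots,v^M$, with all $W_j$ invertible. Any other wave function in the kernel is a constant combination of these.

\emph{The intertwining identities.} Let $\tilde\chi$ be any sequence with the chiralities in (\ref{toda}), let $\beta_j$ be odd, and define $R$ by (\ref{R}). Denote by $r_1,\dots,r_6$ the left minus the right sides of (\ref{BT}), read row by row. If $\psi$ solves (\ref{L}) and $\tilde\psi=R\psi$, the Leibniz rule gives
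\begin{equation}\label{id}
\begin{aligned}
D_j\tilde\psi_j-(D_j\tilde\chi_j)\tilde\psi_j-\tilde\psi_{j+1}&=r_1\psi_{j+2}-P_jr_3\psi_{j+1},\\
D_j\tilde\psi_{j+1}-(D_j\tilde\chi_j)\tilde\psi_{j+1}&=r_1(\psi_{j+3}-\alpha_{j+1}\psi_{j+2})-P_{j+1}r_5\psi_{j+2},\\
\Db_j\tilde\psi_j&=-P_j(r_6+r_2\beta_j)\psi_{j+1}-a_jr_2\psi_j,\\
\Db_j\tilde\psi_{j+1}+\tilde y_j\tilde\psi_j&=-P_{j+1}r_4\psi_{j+2}-a_{j+1}r_2\psi_{j+1}.
\end{aligned}
\end{equation}
For arbitrary $\psi$, the same computation shows that $(\tilde\nabla R-R\nabla)\psi$ is $\epsilon$ times the right sides. Hence (\ref{BT}) implies that $R$ is a Darboux operator, which is the last assertion of Theorem 1.

\emph{From a pair to a transformation.} Let $(u,v)$ be as in Theorem 1 and put $P_j=\sigma_{j+1}$. Passing from $W_j$ to $W_{j+1}$ replaces the row $\psi_j$ by $a_j\psi_j+\alpha_j\psi_{j+1}$. Therefore $a_j=\sigma_j\sigma_{j+1}=P_{j-1}P_j$.

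If an even derivation $\delta$ acts by $\delta W=mW$, then $\delta\log\Ber W={\rm str}\,m$. We apply this to $W_{j+1}$, with $\delta$ equal to $\epsilon$ times a superderivative. Then $\delta\log P_j$ is the diagonal entry of $m$ in row $j+2$ minus that in row $j+1$.

For $D_{j+1}$ both diagonal entries are $\epsilon D_{j+1}\chi_{j+1}$, and for $\Db_{j+1}$ both vanish. So $P_j$ has the right chirality. For the other two derivatives, (\ref{L}) and $R\psi=0$ give
\begin{align*}
D_j\psi_{j+1}&=(D_j\chi_j)\psi_{j+1},& D_j\psi_{j+2}&=(D_j\chi_{j+2}+\alpha_{j+1})\psi_{j+2}+a_{j+1}\psi_{j+1},\\
\Db_j\psi_{j+1}&=\frac{y_j}{a_j}(\alpha_j\psi_{j+1}-\psi_{j+2}),& \Db_j\psi_{j+2}&=0 .
\end{align*}
Thus $D_j\log P_j=D_j(\chi_{j+2}-\chi_j)+\alpha_{j+1}$ and $\Db_j\log P_j=-y_j\alpha_j/a_j$. These equations are $r_1=r_2=0$.

Now put $\psi=u$ or $\psi=v$ in (\ref{id}), so that the left sides vanish. At each site one of $u,v$ is invertible, and we obtain $r_3=r_4=r_5=r_6=0$.

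\emph{The converse.} Given a solution of (\ref{BT}), the kernel of $R$ has a basis $(u,v)$ of wave functions, and $\sigma_j\sigma_{j+1}=P_{j-1}P_j$. The ratios $\sigma_{j+1}/P_j$ at neighbouring sites are therefore inverse to each other. Since they have opposite chiralities, they are constant. Rescaling $u$ makes them equal to $1$.

\section*{Appendix B}

The recurrence (\ref{rec}) expresses the rows of $W^I_j$ through the rows of the $2\times2$ matrices $W^{(k)}_j$. After ordering rows and columns alike, $W^I_j$ is the product of $V^I_j$ and the direct sum of the $W^{(k)}_j$. Hence $W^I_j$ is invertible and
\[
\sigma^I_j=\Ber V^I_j\,\prod_{k\in I}\sigma^{(k)}_j .
\]
By Theorem 1, the two expressions in (\ref{main}) therefore agree.

Since $W^I_j$ is invertible, there is a unique monic operator $R^I$ of order $2|I|$ that annihilates $u^k,v^k$ for $k\in I$. Assume by induction that $\chi^I$ is a solution and that $R^I$ maps wave functions of $\chi$ to those of $\chi^I$.

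In $W^{I\cup\{k\}}_j$ replace the rows of the last two sites by $(R^I\psi)_j$ and $(R^I\psi)_{j+1}$. This row operation is unipotent and makes the matrix block triangular. So
\begin{equation}\label{fact}
\sigma^{I\cup\{k\}}_j=\sigma^I_j\cdot\sigma_j[R^Iu^k,R^Iv^k],
\end{equation}
and the $2\times2$ matrices of the pair $(R^Iu^k,R^Iv^k)$ are invertible. By Theorem 1 this pair defines a transformation of $\chi^I$, and by (\ref{fact}) the result is $\chi^{I\cup\{k\}}$. Its operator times $R^I$ is monic and annihilates all the pairs in $I\cup\{k\}$, so it equals $R^{I\cup\{k\}}$. This completes the induction and proves Theorem 2.

For $M=2$ and $R^{(2)}\psi=0$ we have
\[
\begin{pmatrix}(R^{(1)}\psi)_j\\ (R^{(1)}\psi)_{j+1}\end{pmatrix}=
\begin{pmatrix}\delta a_j&\delta\alpha_j\\ a^{(2)}_j\delta\alpha_{j+1}&\delta a_{j+1}+\delta\alpha_{j+1}\alpha^{(2)}_j\end{pmatrix}
\begin{pmatrix}\psi_j\\ \psi_{j+1}\end{pmatrix}.
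\]
The Berezinian of this matrix, with the second row in the numerator, is $S_j$. Then (\ref{fact}) gives (\ref{two}) and the formula for $a'_j$.

If $R'$ is any transformation $\chi^{(1)}\to\chi'$, the coefficients of $T^3$, $T$ and $1$ in $R'R^{(1)}$ are, by (\ref{BT}),
\begin{align*}
-\alpha'_j-\alpha^{(1)}_{j+2}&=D_{j+1}(\chi_{j+3}-\chi'_{j-1}),\\
\alpha'_ja^{(1)}_{j+1}+a'_j\alpha^{(1)}_j&=-h_j\,y_j^{-1}\Db_j(\chi'_j-\chi_j),\\
h_j\equiv a'_ja^{(1)}_j&=e^{\chi'_{j-1}+\chi'_j-\chi_{j-1}-\chi_j}.
\end{align*}
The right sides do not involve $\chi^{(1)}$. Equating the first two left sides with those of the path through $\chi^{(2)}$ gives $\alpha'_j$ in (\ref{edge}).

For uniqueness, let $R''$ be a transformation $\chi^{(2)}\to\chi'$. The same three identities show that $R'R^{(1)}-R''R^{(2)}=s_jT^2$ for some $s_j$. This operator intertwines the linear problems of $\chi$ and $\chi'$. The first equation of (\ref{L}) then forces $s_{j+1}=s_j$, and the last forces $s_j(y'_j-y_{j+2})=0$. Thus $s_j=0$ for all $j$. The common product annihilates both pairs, so it is $R^{\{1,2\}}$. Its coefficient $h_j$ determines $\chi'$, by the argument at the end of appendix A.

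\section*{Appendix C}

\emph{The halves.} The equation $Rw=0$ at the sites $j$ and $j+1$ reads
\[
b_j=a_j+\alpha_jc_j,\qquad c_{j+2}=\frac{a_{j+1}}{b_j}c_j+\alpha_{j+1}.
\]
Since $c_j^2=0$, we may replace $c_j/b_j$ by $c_j/a_j$, so the second equation is linear in $c$. Iterating it $n$ times and using $c_{j+2n}=c_j$ and (\ref{twist}), we get (\ref{half}). Solving the two equations for $a_j$ and $\alpha_j$ gives (\ref{glue}).

\emph{Invertibility.} Taking anticommutators in (\ref{L}) and passing to bodies, we find
\begin{equation}\label{body}
\partial_z\psi_j=\psi_{j+2}+p_j\psi_j,\qquad
\partial_{\bar z}\psi_j=y_{j-1}y_{j-2}\psi_{j-2},\qquad p_j=\partial_z(\chi_j+\chi_{j-1}).
\end{equation}
The body of $W^{IJ}_j$ is block diagonal. By the first equation, the determinant of the $u$ block is the Wronskian in $z$ of the bodies of the $u^i$, $i\in I$, at the first even site $j'\ge j$.

On a segment $\bar z={\rm const}$, these bodies are eigenfunctions of the operator
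\[
(\partial_z-p_{j'+2n-2})\cdots(\partial_z-p_{j'+2})(\partial_z-p_{j'}),
\]
with distinct eigenvalues. None of them vanishes on an interval, since by (\ref{body}) the body of the whole wave function would vanish there. They are therefore linearly independent on every interval.

A Wronskian that vanishes on an interval forces linear dependence on some subinterval. Hence the zero set of our Wronskian has empty interior. The same holds for the $v$ block. By periodicity only finitely many determinants are involved, so the set where all are non-zero is open and dense. By continuity, each $\chi^{IJ}$ is a solution wherever its own matrices are invertible.

\emph{Parts (i) and (ii).} Apply Theorem 2 to any pairing of the $u$'s with the $v$'s. A reordering of columns changes all $\sigma_j$ by a common sign, which is immaterial. The operators are periodic, so they preserve multipliers. The number of pairs $(I,J)$ is $\sum_r\binom Mr^2=\binom{2M}M$. This proves (i).

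Next divide each column of $W^{IJ}_j$ by its first even entry. The entries become Laurent monomials in the $b$'s, multiplied by at most one $c$. Under $j\to j+2$ each extracted factor is multiplied by a $b$. So $y^{IJ}_j=y_j\sigma^{IJ}_{j+2}/\sigma^{IJ}_j$ is rational in $y_j$ and the halves, and (\ref{half}) gives (ii).

\emph{Part (iii).} By (i), each pair of orderings gives a factorization. These factorizations are distinct, because their sequences of multipliers differ.

Conversely, let $R_1$ be the factor that acts first in some factorization, and let $(u,v)$ be its pair. Then $u$ is a constant combination of the $u^i$ and $v^l$, and the coefficient of some $u^i$ is invertible. The operator
\[
\prod_{i'\ne i}(T^{2n}-\mu_{i'})\prod_l(T^{2n}-\nu_l)
\]
commutes with $R_1$ and sends $u$ to an invertible multiple of $u^i$. Hence $R_1u^i=0$. In the same way $R_1v^l=0$ for some $l$, and these two equations determine $R_1$. The remaining factors annihilate the images under $R_1$ of the other wave functions, and induction on $M$ finishes the proof.

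\emph{Exhaustiveness.} Let $R$ be a periodic Darboux operator of order $2M$. By appendix A its kernel has a basis of wave functions, on which $T^{2n}$ acts by a constant even supermatrix $K$, the monodromy. Suppose the body of $K$ has $2M$ distinct eigenvalues.

First diagonalize the body. The off-diagonal entries can then be removed order by order in the Grassmann generators, since at each order one only divides by differences of eigenvalues. The new basis obeys (\ref{floq}), and the invertibility argument above applies to it. On the resulting dense open set, $R$ is the unique monic operator of order $2M$ that annihilates this basis. It is therefore the $M$-step operator of Theorem 3.

\section*{Appendix D}

\emph{The transformation (\ref{old}).} Let $L=\log(-\hat\gamma/2)={\rm const}+\frac2g\cF\cG$. From (\ref{old}),
\begin{align*}
D_+L&=\tfrac4\kappa\cF\sin\Sigma^-,& \Db_+L&=-\tfrac\kappa2\cG\sin\Delta^-,\\
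D_-L&=\tfrac\lambda2\cG\sin\Sigma^+,& \Db_-L&=-\tfrac4\lambda\cF\sin\Delta^+.
\end{align*}
Since $\cF^2=\cG^2=0$, we have $\Db_-D_+L=D_-\Db_+L=0$. These are the compatibility conditions for a chiral superfield $\log r^+$ with the same $D_+$ and $\Db_+$ derivatives as $L$. So $-\hat\gamma/2=r^+r^-$, with $r^+$ chiral and $r^-$ antichiral. Put
\begin{equation}\label{PQ}
\begin{aligned}
P_0&=r^+e^{i\Sigma^+},& Q_0&=\frac g{2r^+}e^{i\Delta^+},& \beta_0&=-\frac{i\lambda\cG}{2r^+},\\
P_1&=r^-e^{-i\Sigma^-},& Q_1&=-\frac g{2r^-}e^{-i\Delta^-},& \beta_1&=\frac{4i\cF}{\kappa r^-}.
\end{aligned}
\end{equation}
Let $j\to j+2$ reverse the signs of $\Sigma^\pm,\Delta^\pm,\cF,\cG$, which is a symmetry of (\ref{old}). This gives the required $y_j$ and $\tilde y_j$, as well as (\ref{dict}). Differentiating, we find
\begin{align*}
D_+\log Q_0&=-\tfrac{4i}\kappa\cF e^{-i\Sigma^-},& D_-\log Q_1&=-\tfrac{i\lambda}2\cG e^{-i\Sigma^+},\\
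\Db_+\log P_0&=\tfrac{i\kappa}2\cG e^{i\Delta^-},& \Db_-\log P_1&=\tfrac{4i}\lambda\cF e^{i\Delta^+},\\
D_+\beta_0&=-2ir^-\sin\Sigma^-,& D_-\beta_1&=-2ir^+\sin\Sigma^+,\\
\Db_+\beta_1&=-\tfrac{ig}{r^-}\sin\Delta^-,& \Db_-\beta_2&=\tfrac{ig}{r^+}\sin\Delta^+,
\end{align*}
and $D_+\beta_1=D_-\beta_0=\Db_+\beta_0=\Db_-\beta_1=0$. These are eqns.\ (\ref{BT}) for $j=0,1$. The cases $j=2,3$ follow from the symmetry.

For any transformation, $R\psi=0$ implies
\[
\psi_{j+4}=P_jP_{j+1}P_{j+2}\Big[P_{j-1}(1+\beta_{j+2}\beta_{j+1})\psi_j
+(\beta_j+\beta_{j+2}+\beta_{j+2}\beta_{j+1}\beta_j)\psi_{j+1}\Big].
\]
Hence $K=\gamma^2/4$ if and only if $P_j$ has period four, $\beta_{j+2}=-\beta_j$, and
\[
P_0P_1P_2P_3\,(1-\beta_0\beta_1)=\gamma^2/4 .
\]
These conditions hold for (\ref{PQ}), where $\beta_0\beta_1=\frac4g\cF\cG$.

Conversely, assume these conditions. Define $r^+=\sqrt{P_0P_2}$ and $r^-=\sqrt{P_1P_3}$, choosing the signs so that $r^+r^-=-\frac\gamma2(1+\frac12\beta_0\beta_1)$. Then (\ref{PQ}) defines $\Sigma^\pm,\Delta^\pm,\cF,\cG$. The sums of the first two equations of (\ref{BT}) at $j$ and $j+2$ give the derivatives of $r^\pm$. Their differences give the first column of (\ref{old}), and the equations for $\beta_j$ give the rest.

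\emph{The Corollary.} Only bodies are involved. Eqns.\ (\ref{bos}) are real and their nonlinear terms are bounded, so $\Sigma_k$ stays real and finite on the whole plane. The bodies of $u^k_0$ and $u^k_2$ solve a linear system and cannot vanish together, so neither of them vanishes. Moreover, for even $j$,
\[
|b^k_j|=\gamma_k/2,\qquad b^k_{j+2}=\overline{b^k_j}.
\]
A step made with $u^i$ multiplies the body of $u^k_j$ by $b^k_j-b^i_j$. This factor is non-zero because the two moduli differ. The step replaces $b^k_j$ by
\[
b^k_j\,\frac{b^k_{j+2}-b^i_{j+2}}{b^k_j-b^i_j},
\]
which again has the two properties above. The same holds for the $v$'s at odd sites.

By induction and (\ref{fact}), all $W^{IJ}_j$ are invertible everywhere. At each step $y_j$ is multiplied by $a_{j+1}/a_j$, whose body is a phase times the constant $(\gamma'/\gamma)^{(-1)^j}$. The constant only changes the couplings, so the bodies of $\phi^\pm$ remain real.

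\end{document}
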